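\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\dH}{\dot{\mathcal{H}}^1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Scattering below the ground state for energy-critical systems of quadratic nonlinear Schr\"odinger equations without mass resonance or radial symmetry}
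\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We study Hamiltonian systems of Schr\"odinger equations with quadratic interaction on $\R^6$, where they are energy critical. We first prove that every solution whose energy and kinetic energy are below those of the ground state is global and scatters. The dispersion coefficients are arbitrary positive numbers and the data need no symmetry. Earlier results required either mass resonance or radial symmetry.

Next, we prove scattering in the potential wells of the action with independent frequency parameters, which contain data of arbitrarily large energy. For the three-wave system this gives an explicit threshold in terms of the two charges and the momentum. We also show that this threshold is optimal for uniform space-time bounds.

\section{Introduction}

This paper concerns the initial value problem
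\begin{equation}\label{sys}
\begin{cases}
i\partial_tu_j+\dfrac1{\sigma_j}\Delta u_j=F_j(U),\quad t\in\R,\ x\in\R^6,\ j=1,\dots,l,\\
U|_{t=0}=U_0,
\end{cases}
\end{equation}
for $U=(u_1,\dots,u_l):\R\times\R^6\to\C^l$. Here $\sigma_1,\dots,\sigma_l>0$ and $F_j=2\partial H/\partial\overline{z_j}$, where $H:\C^l\to\R$ is a nonzero homogeneous cubic polynomial in $\re z$ and $\im z$. The phase symmetries of the system form the linear space
\[
\g:=\{\omega\in\R^l\mid H(e^{i\omega_1\theta}z_1,\dots,e^{i\omega_l\theta}z_l)=H(z)\ \text{for all }\theta\in\R,\ z\in\C^l\}.
\]
Throughout the paper we assume that
\begin{equation}\label{H}
\g\ \text{contains a vector }\omega^0\text{ with positive entries}.
\end{equation}
The first basic example is the three-wave system, given by
\begin{equation}\label{three}
l=3,\quad H=-\re(z_1z_2\overline{z_3}),\quad F(U)=-(\overline{u_2}u_3,\ \overline{u_1}u_3,\ u_1u_2),
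\end{equation}
for which $\g=\{\omega_3=\omega_1+\omega_2\}$. The second is
\begin{equation}\label{two}
i\partial_tu+\Delta u=-2\overline uv,\qquad i\partial_tv+\kappa\Delta v=-u^2\qquad(\kappa>0),
\end{equation}
for which $H=-\re(z_1^2\overline{z_2})$ and $\g=\R(1,2)$.

The flow preserves the energy $E$, the charges $Q_\omega$ $(\omega\in\g)$ and the momentum $P$:
\[
\begin{gathered}
E(U):=L(U)+N(U),\quad L(U):=\frac12\sum_j\frac1{\sigma_j}\|\nabla u_j\|_{L^2}^2,\quad N(U):=\int_{\R^6}H(U)\,dx,\\
Q_\omega(U):=\frac12\sum_j\omega_j\|u_j\|_{L^2}^2,\qquad P(U):=-\frac12\sum_j\im\int_{\R^6}\overline{u_j}\nabla u_j\,dx.
\end{gathered}
\]
We write $\dH:=\dot H^1(\R^6)^l$, $\HH:=H^1(\R^6)^l$ and $(D_r\Phi)(x):=r^2\Phi(rx)$. If $U$ is a solution, so is $D_rU(r^2t)$, and it has the same energy. Thus (\ref{sys}) is energy critical. The system is Galilean invariant under the \emph{mass resonance} condition $(\sigma_1,\dots,\sigma_l)\in\g$. This means $\sigma_1+\sigma_2=\sigma_3$ for (\ref{three}) and $\kappa=\frac12$ for (\ref{two}).

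The ground state is explicit. Put $|z|_\sigma^2:=\sum_j|z_j|^2/\sigma_j$, and let $\zeta$ be a point at which $-H$ attains its maximum $h>0$ on $\{|z|_\sigma=1\}$. Then $F_j(\zeta)=-3h\zeta_j/\sigma_j$. Since $W_0:=(1+|x|^2/24)^{-2}$ solves $-\Delta W_0=W_0^2$, the function $W:=(3h)^{-1}\zeta W_0\in\HH$ is a stationary solution, and
\begin{equation}\label{Wval}
\m:=E(W)=\frac{\|\nabla W_0\|_{L^2}^2}{54h^2},\qquad L(W)=3\m,\qquad N(W)=-2\m.
\end{equation}
Let $A:=\operatorname{diag}(\sigma_j^{-1}\Delta)$. A solution \emph{scatters} in $\dH$ (resp.\ $\HH$) as $t\to\pm\infty$ if it is global in that direction and $e^{-itA}U(t)$ converges in $\dH$ (resp.\ $\HH$).

\subsection{Previous works}
For the single energy-critical equation, scattering below the ground state was proved by Kenig and Merle \cite{KM06} for radial data in dimensions $3$, $4$ and $5$. Killip and Visan \cite{KV10} proved it for general data in dimensions $d\ge5$. Their proof uses a Galilean boost to show that a minimal counterexample has zero momentum. For quadratic systems on $\R^6$, ground states and blow-up were studied by Noguera and Pastor \cite{NP22}, and the following scattering result is known.

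\begin{thm}[Gao, Meng, Xu and Zheng \cite{GMXZ}]\label{GMXZ}
Consider {\rm(\ref{two})} on $\R^6$, and let $U_0\in\dH$ satisfy $E(U_0)<E(W)$ and $L(U_0)<L(W)$. If $\kappa=\frac12$ or $U_0$ is radial, then the solution is global and scatters.
\end{thm}

To our knowledge the remaining case, that of non-radial data with $\kappa\ne\frac12$, has been open; see also the recent account in \cite{SXZ}. The difficulty is that the momentum can no longer be removed.

The same difficulty has been overcome in some other problems. For (\ref{two}) on $\R^5$, the mass-resonant case and the radial case were treated in \cite{Ha} and \cite{HIN21}. Inui and Nishimura \cite{IN} recently removed both restrictions. Their theorem is the closest to ours, but it is energy subcritical and concerns data of finite charge. Candy and Nakanishi \cite{CN} proved non-radial scattering below the ground state for the four-dimensional Zakharov system. Virial identities in directions orthogonal to the momentum were used for fourth-order equations by Pausader \cite{Pa10} and by Pausader and Shao \cite{PS10}. They were used below the ground state by Inui, Komada and Nishimura \cite{IKN}.

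Another substitute for Galilean invariance is the action of traveling waves. It was used to prove global existence by Fukaya, Hayashi and Inui \cite{FHI24} for (\ref{two}), and by Li \cite{Li} for (\ref{three}). Hirayama and Ikeda \cite{HI26} observed that the two frequencies in the action for (\ref{three}) can be varied independently, up to the boundary of the admissible region. There the $L^2$ norms of some components drop out of the action. This gave them larger invariant sets and better global existence results in dimensions $d\le5$. They consider neither scattering nor dimension six. We use their idea for the energy-critical scattering problem.

\subsection{Main results}
Our first theorem removes the extra hypothesis from Theorem~\ref{GMXZ}, for the whole class (\ref{sys}).

\begin{thm}[scattering below the ground state]\label{main1}
Let $\sigma_1,\dots,\sigma_l>0$ and assume {\rm(\ref{H})}. If $U_0\in\dH$ satisfies
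\[
E(U_0)<E(W),\qquad L(U_0)<L(W),
\]
then the solution of {\rm(\ref{sys})} is global and scatters in $\dH$ as $t\to\pm\infty$. Moreover, $\|U\|_{L^4(\R\times\R^6)}$ is bounded by a constant depending only on the system and on $E(U_0)$.
\end{thm}

The stationary solution $W$ shows that the threshold cannot be raised. For data of finite charge, however, the energy can be replaced by smaller conserved quantities. For $c\in\R^6$, put
\[
\Omega_c:=\Big\{\omega\in\g\ \Big|\ \omega_j>\frac{\sigma_j}4|c|^2\ \text{for all }j\Big\}.
\]
By (\ref{H}), $\Omega_c$ is nonempty and its closure $\overline{\Omega_c}$ is given by the non-strict inequalities. For $\omega\in\overline{\Omega_c}$, the action is
\[
S_{\omega,c}(U):=E(U)+Q_\omega(U)+c\cdot P(U).
\]

\begin{thm}[scattering in the wells of the action]\label{main2}
Let $\sigma_1,\dots,\sigma_l>0$ and assume {\rm(\ref{H})}. Let $c\in\R^6$, $\omega\in\overline{\Omega_c}$, and let $U_0\in\HH$ satisfy $S_{\omega,c}(U_0)<\m$. Then $N(U_0)\ne-2\m$, and the following hold.
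\begin{itemize}
\item[{\rm(i)}] If $N(U_0)>-2\m$, then the solution is global and scatters in $\HH$ as $t\to\pm\infty$. For fixed $\omega,c$ and $\delta>0$, the norm $\|U\|_{L^4(\R\times\R^6)}$ is uniformly bounded over all such data with $S_{\omega,c}(U_0)\le\m-\delta$ and $\|U_0\|_{L^2}\le\delta^{-1}$.
\item[{\rm(ii)}] If $N(U_0)<-2\m$, then the solution scatters in neither time direction.
\end{itemize}
\end{thm}

For the three-wave system we can optimize over the parameters. In this case $\m=\|\nabla W_0\|_{L^2}^2/(2\sigma_1\sigma_2\sigma_3)$. Put $Q_k(U):=\frac12(\|u_k\|_{L^2}^2+\|u_3\|_{L^2}^2)$ for $k=1,2$, and
\[
\mathcal Q(q_1,q_2):=\sigma_1q_1+\sigma_2q_2+\max\{\sigma_3-\sigma_1-\sigma_2,0\}\min\{q_1,q_2\}.
\]

\begin{thm}[sharp threshold for the three-wave system]\label{main3}
Consider {\rm(\ref{three})} with $\sigma_1,\sigma_2,\sigma_3>0$.
\begin{itemize}
\item[{\rm(i)}] Let $U_0\in\HH\setminus\{0\}$ satisfy
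\begin{equation}\label{thr}
E(U_0)<\m+\frac{|P(U_0)|^2}{\mathcal Q(Q_1(U_0),Q_2(U_0))}.
\end{equation}
Then the solution scatters if and only if $N(U_0)>-2\m$.
\item[{\rm(ii)}] Let $q_1,q_2>0$, $p\in\R^6$ and $\mathcal E_*:=\m+|p|^2/\mathcal Q(q_1,q_2)$. Consider sequences $U_{0,n}\in\HH$ satisfying {\rm(\ref{thr})}, $N(U_{0,n})>-2\m$ and
\[
(Q_1,Q_2,P,E)(U_{0,n})\to(q_1,q_2,p,\mathcal E).
\]
If $\mathcal E<\mathcal E_*$, then the solutions $U_n$ are bounded in $L^4(\R\times\R^6)$. For $\mathcal E=\mathcal E_*$, there is such a sequence with $\|U_n\|_{L^4(\R\times\R^6)}\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
Under mass resonance, $E-|P|^2/\mathcal Q$ is the least energy among the Galilean transforms of the data, a quantity familiar from \cite{DHR08}. In general the independent frequencies of \cite{HI26} are needed to reach (\ref{thr}). The restriction $\omega_1=\omega_2$ would replace $\mathcal Q$ by $\max\{\sigma_1,\sigma_2,\sigma_3/2\}(Q_1+Q_2)$, which is usually larger.
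\end{rem}

\begin{rem}
Let $\sigma_1+\sigma_2\ge\sigma_3$ in (\ref{three}), and let $V=(v_1,v_2,0)\in\HH$ satisfy $L(V)<\m$. Theorem~\ref{main2} with $\omega_k=\sigma_k|c|^2/4$ $(k=1,2)$ shows that the solution with data
\[
(e^{i\sigma_1c\cdot x/2}v_1,\ e^{i\sigma_2c\cdot x/2}v_2,\ 0)
\]
scatters for every $c\in\R^6$. If $V\ne0$, its energy tends to infinity with $|c|$.
\end{rem}

\begin{rem}
We do not prove blow-up in Theorem~\ref{main2} (ii). Nor do we treat the hypothesis $\sup_tL(U(t))<L(W)$ of \cite{KV10} without a bound on the energy or the action.
\end{rem}

Theorem~\ref{main1} corresponds to the vertex $(\omega,c)=(0,0)$ of the admissible region, where every $L^2$ norm drops out. We prove it together with Theorem~\ref{main2}, by one induction on the action along the curve $(\lambda^2\omega,\lambda c)$, $\lambda\ge0$.

In Section~\ref{sec:var} we show that, in all these wells, the virial functional taken over any five orthogonal directions is coercive. Section~\ref{sec:loc} contains the local theory. In Section~\ref{sec:crit} we construct minimal counterexamples, following the scheme of \cite{Bo99,KM06}. In Section~\ref{sec:prop} we adapt the low-frequency arguments of \cite{KV10} to find one that has finite charge and a compact orbit modulo translations. Its momentum is then well defined, and in Section~\ref{sec:sc} we exclude it by the virial identity orthogonal to that momentum. Table~\ref{tab} lists the main notation.

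\begin{table}[ht]
\caption{Notation}\label{tab}
\medskip
\begin{tabularx}{\linewidth}{|c|X|}
\hline
$\m$ & Energy of the ground state $W$\\
$L_{\omega,c}$ & Quadratic part $S_{\omega,c}-N$ of the action\\
$\B_{\omega,c}$ & Potential well $\{S_{\omega,c}<\m,\ N>-2\m\}$\\
$L_e^\perp$, $K_e$ & Kinetic energy and virial functional orthogonal to $e$\\
$X,Y,Y',Z$ & Space-time norms of Section~\ref{sec:loc}\\
$\Pi_M$, $\Pi_{\le M}$ & Smooth Littlewood--Paley projections, $M\in2^\Z$\\
$\CC$, $\n(\Phi)$ & Set of critical elements and frequency scale of $\Phi$\\
\hline
\end{tabularx}
\end{table}

\section{Properties of the potential wells}\label{sec:var}
In this section, $c\in\R^6$ and $\omega\in\overline{\Omega_c}$. The functionals are considered on $\dH$ if $(\omega,c)=(0,0)$, and on $\HH$ otherwise. On that space we define
\[
\B_{\omega,c}:=\{U\mid S_{\omega,c}(U)<\m,\ N(U)>-2\m\}.
\]
Completing the square gives $S_{\omega,c}=L_{\omega,c}+N$, where
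\begin{equation}\label{quad}
L_{\omega,c}(U)=\frac12\sum_j\left\{\frac1{\sigma_j}\Big\|\nabla u_j-i\frac{\sigma_j}2cu_j\Big\|_{L^2}^2+\Big(\omega_j-\frac{\sigma_j}4|c|^2\Big)\|u_j\|_{L^2}^2\right\}.
\end{equation}
For a unit vector $e\in\R^6$, let $\nabla_e^\perp:=\nabla-e\,\partial_e$ and
\[
L_e^\perp(U):=\frac12\sum_j\frac1{\sigma_j}\|\nabla_e^\perp u_j\|_{L^2}^2,\qquad K_e(U):=2L_e^\perp(U)+\frac52N(U).
\]
We estimate these quantities through the scalar function $\rho:=|U|_\sigma$, which does not see the phases in (\ref{quad}).

\begin{lemm}\label{sob}
Define $\alpha,\beta\ge0$ by $\frac12\|\nabla_e^\perp\rho\|_{L^2}^2=\frac52\m\alpha$ and $\frac12\|\partial_e\rho\|_{L^2}^2=\frac12\m\beta$. Then
\begin{gather}
\tfrac52\m\alpha\le L_e^\perp(U),\qquad \tfrac52\m\alpha+\tfrac12\m\beta\le L_{\omega,c}(U),\label{dia}\\
|N(U)|\le2\m\Big(\frac{L_{\omega,c}(U)}{3\m}\Big)^{3/2},\qquad |N(U)|\le2\m\,\alpha^{5/4}\beta^{1/4}.\label{sobs}
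\end{gather}
\end{lemm}
\begin{proof}
For any direction $e'$ and any real numbers $a_j$, we have
\[
\rho\,\partial_{e'}\rho=\sum_j\sigma_j^{-1}\re\big(\overline{u_j}(\partial_{e'}-ia_j)u_j\big).
\]
Hence $|\partial_{e'}\rho|^2\le\sum_j\sigma_j^{-1}|(\partial_{e'}-ia_j)u_j|^2$, and (\ref{dia}) follows.

Since $H$ is odd, $|N(U)|\le h\|\rho\|_{L^3}^3$. The function $W_0$ is extremal for the Sobolev inequality \cite{Au76,Ta76}, so (\ref{Wval}) gives
\begin{equation}\label{AT}
h\|f\|_{L^3}^3\le2\m\Big(\frac{\|\nabla f\|_{L^2}^2}{6\m}\Big)^{3/2}\qquad(f\in\dot H^1(\R^6)).
\end{equation}
This proves the first bound in (\ref{sobs}). For the second, we may assume $\rho\ne0$, so that $\alpha,\beta>0$. Write $x=x'+se$ with $x'\perp e$, and apply (\ref{AT}) to $f(x)=\rho(x'+rse)$. We find
\[
h\|\rho\|_{L^3}^3\le2\m\,r^{-1/2}\Big(\frac{5\alpha+r^2\beta}6\Big)^{3/2}.
\]
The choice $r^2=\alpha/\beta$ completes the proof.
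\end{proof}

\begin{lemm}\label{well}
\begin{itemize}
\item[{\rm(i)}] If $L_{\omega,c}(U)\le3\m$, then $L_{\omega,c}(U)\le3S_{\omega,c}(U)$.
\item[{\rm(ii)}] If $S_{\omega,c}(U)<\m$, then $N(U)\ne-2\m$. Moreover, $N(U)>-2\m$ holds if and only if $L_{\omega,c}(U)<3\m$.
\end{itemize}
\end{lemm}
\begin{proof}
Put $k:=L_{\omega,c}(U)/(3\m)$ and $\nu:=-N(U)/(2\m)$. Then $S_{\omega,c}(U)=\m(3k-2\nu)$ and $|\nu|\le k^{3/2}$. If $k\le1$, then $\nu\le k$, which gives (i). Suppose that $3k-2\nu<1$. Then $\nu\le1$ implies $k<1$, and $k<1$ implies $\nu<1$. This gives (ii).
\end{proof}

In particular, the data in Theorem~\ref{main1} are exactly the elements of $\B_{0,0}$. The next estimate replaces Galilean invariance. It holds for every $e$, whatever the direction of $c$.

\begin{prop}[transverse coercivity]\label{coer}
Let $0<\theta<1$, and let $U\in\B_{\omega,c}$ satisfy $S_{\omega,c}(U)\le\theta\m$. Then, for every unit vector $e$,
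\[
K_e(U)\ge2(1-\theta^{1/3})L_e^\perp(U).
\]
\end{prop}
\begin{proof}
We may assume $\nu:=-N(U)/(2\m)>0$. By Lemma~\ref{well} and (\ref{sobs}), we have $\nu\le\theta^{3/2}\le\theta$. Put $r:=\alpha/\nu$. The second bound in (\ref{sobs}) gives $\beta\ge\nu^{-1}r^{-5}$. Hence, by (\ref{dia}),
\[
\theta\ge\frac52\alpha+\frac12\beta-2\nu\ge f(r),\qquad f(r):=\frac\nu2(5r-4)+\frac1{2\nu r^5}.
\]
The function $f$ decreases on $(0,\nu^{-1/3}]$, and this interval contains $r_0:=\theta^{-1/3}>1$. If $r\le r_0$, the arithmetic--geometric mean inequality yields
\[
\theta\ge f(r_0)\ge\sqrt{\frac{5r_0-4}{r_0^5}}\ge\theta^{5/6},
\]
which is false. Thus $\nu\le\theta^{1/3}\alpha$, and (\ref{dia}) gives $-\frac52N(U)=5\m\nu\le2\theta^{1/3}L_e^\perp(U)$.
\end{proof}

\section{Local theory}\label{sec:loc}
For an interval $I$, we use the following norms on $I\times\R^6$:
\[
\begin{gathered}
\|U\|_{X(I)}:=\|\nabla U\|_{L_t^\infty L_x^2}+\|\nabla U\|_{L_t^2L_x^3},\qquad \|U\|_{Y(I)}:=\|\nabla U\|_{L_t^4L_x^{12/5}},\\
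\|U\|_{Z(I)}:=\|U\|_{L^4_{t,x}},\qquad \|G\|_{Y'(I)}:=\|\nabla G\|_{L_t^2L_x^{3/2}}.
\end{gathered}
\]
By the Sobolev inequality and interpolation, $\|U\|_Z\lesssim\|U\|_Y\lesssim\|U\|_X$. The Strichartz estimates of Keel and Tao \cite{KT98}, applied to each component, give
\begin{equation}\label{str}
\Big\|e^{i(t-t_0)A}\Phi-i\int_{t_0}^te^{i(t-s)A}G(s)\,ds\Big\|_{X(I)}\lesssim\|\Phi\|_{\dH}+\|G\|_{Y'(I)}
\end{equation}
for $t_0\in I$. The same estimate holds without the gradients. Let $F(U,V)$ be the symmetric real-bilinear map with $F(U,U)=F(U)$. The H\"older inequality and the embedding $\dot W^{1,3}\subset L^6$ yield
\begin{equation}\label{bil}
\|F(U,V)\|_{Y'}\lesssim\|U\|_Z\|V\|_Y+\|U\|_Y\|V\|_Z,\qquad \|F(U,V)\|_{L^1_t\dH}\lesssim\|U\|_X\|V\|_X.
\end{equation}
A \emph{solution} on $I$ is a function $U\in C(I;\dH)$ which has finite $Y$ norm on compact subintervals and satisfies the Duhamel formula.

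\begin{prop}\label{lwp}
Each $U_0\in\dH$ generates a unique maximal solution $U$, defined on an interval $(T_-,T_+)$. Furthermore, the following hold for every $C_0>0$.
\begin{itemize}
\item[{\rm(i)}] $E$ is conserved. If $U(t_0)\in\HH$ for some $t_0$, then $U\in C((T_-,T_+);\HH)$, and $P$ and $Q_\omega$ $(\omega\in\g)$ are conserved.
\item[{\rm(ii)}] If $t_0\in I$ and $\|U(t_0)\|_{\dH}+\|U\|_{Z(I)}\le C_0$, then $\|U\|_{X(I)}\lesssim_{C_0}1$. If $\|U\|_{Z([0,T_+))}<\infty$, then $U$ scatters in $\dH$ as $t\to\infty$, and in $\HH$ when $U_0\in\HH$. The same holds for negative times.
\item[{\rm(iii)}] Let $\widetilde U\in C(I;\dH)$ solve $(i\partial_t+A)\widetilde U=F(\widetilde U)+G$ with $\|\widetilde U\|_{Y(I)}\le C_0$. Let $t_0\in I$, and suppose that
\[
\epsilon:=\|U(t_0)-\widetilde U(t_0)\|_{\dH}+\|G\|_{Y'(I)}
\]
is sufficiently small depending on $C_0$. Then $U$ exists on $I$ and $\|U-\widetilde U\|_{X(I)}\lesssim_{C_0}\epsilon$.
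\item[{\rm(iv)}] Let $\|\Phi\|_{\dH}\le C_0$, $t_0\in I$ and $U(t_0)=e^{it_0A}\Phi$. If $\epsilon:=\|e^{itA}\Phi\|_{Z(I)}$ is sufficiently small depending on $C_0$, then $U$ exists on $I$ and $\|U-e^{itA}\Phi\|_{X(I)}\lesssim_{C_0}\epsilon$.
\end{itemize}
\end{prop}
\begin{proof}
By (\ref{str}) and (\ref{bil}), the Duhamel map is a contraction on a small ball of $Y(I)$ whenever $\|e^{itA}U_0\|_{Y(I)}$ is small. This gives existence and uniqueness.

(i) Since $L^{3/2}\subset\dot H^{-1}$, the derivative $\partial_tU$ is continuous in $\dot H^{-1}$. Thus $U(t)-U(t_0)$ is continuous in $\dot H^1\cap\dot H^{-1}\subset L^2$. Locally in time, $F(U)\in L^1_t\dH\cap L^2_{t,x}$ by (\ref{bil}). We can therefore differentiate the functionals along $\Pi_{\le M}U$ and let $M\to\infty$. The conservation laws follow from the identities $dH(z)w=\re\sum_jF_j(z)\overline{w_j}$ and $\im\sum_j\omega_j\overline{z_j}F_j(z)=0$.

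(ii) Divide $I$ into $O_{C_0}(1)$ intervals on which the $Z$ norm is small, and apply (\ref{str}) and (\ref{bil}) on each of them. If $\|U\|_{Z([0,T_+))}<\infty$, then $F(U)\in L^1([0,T_+);\dH)$, so $e^{-itA}U(t)$ has a limit at $T_+$. Local existence then forces $T_+=\infty$. For data in $\HH$, we repeat the argument using $\|F(U)\|_{L^2_tL^{3/2}_x}\lesssim\|U\|_Z\|U\|_{L^4_tL^{12/5}_x}$.

(iii) On a subinterval $I'\ni t'$, the difference $w=U-\widetilde U$ satisfies
\[
\|w\|_{X(I')}\lesssim\|w(t')\|_{\dH}+\epsilon+\|\widetilde U\|_{Y(I')}\|w\|_{Y(I')}+\|w\|_{Y(I')}^2.
\]
Divide $I$ into $O_{C_0}(1)$ intervals on which $\|\widetilde U\|_Y$ is small, and use a continuity argument together with (ii).

(iv) Apply (iii) to $\widetilde U=e^{itA}\Phi$, noting that $\|F(\widetilde U)\|_{Y'(I)}\lesssim C_0\epsilon$.
\end{proof}

By Lemma~\ref{well} (ii), part (i) above and the continuity of $N(U(t))$, each $\B_{\omega,c}$ is invariant under the flow. So is the set $\{S_{\omega,c}<\m,\ N<-2\m\}$. We also recall that
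\begin{equation}\label{L3}
\|e^{itA}\Phi\|_{L^3}\to0\quad(|t|\to\infty)\qquad\text{for every }\Phi\in\dH,
\end{equation}
which follows from the dispersive estimate and density.

The next lemma is a form of the well-known inverse Strichartz inequality. We prove it by the pointwise argument of Hedberg \cite{He72}.

\begin{lemm}\label{inv}
For $\Phi\in\dH$, put $b:=\sup_{t,M}M^{-2}\|\Pi_Me^{itA}\Phi\|_{L^\infty}$. Then
\[
\|e^{itA}\Phi\|_{Z(\R)}\lesssim b^{1/3}\|\Phi\|_{\dH}^{2/3}.
\]
\end{lemm}
\begin{proof}
Let $f=e^{itA}\Phi$, and let $g$ be the Hardy--Littlewood maximal function of $|\nabla f|$ in $x$. Then
\[
|f|\lesssim\sum_M\min\{M^2b,M^{-1}g\}\lesssim b^{1/3}g^{2/3}.
\]
It remains to note that $\|g\|_{L^{8/3}_{t,x}}\lesssim\|f\|_{X(\R)}\lesssim\|\Phi\|_{\dH}$.
\end{proof}

\begin{lemm}[weak limits of solutions]\label{weak}
Let $\{R_n\}$ be a sequence of global solutions which is bounded in $X(\R)$. Suppose that $\tau_n\to\tau\in\{0,\pm\infty\}$ and $e^{-i\tau_nA}R_n(\tau_n)\rightharpoonup\Phi$ in $\dH$.
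\begin{itemize}
\item[{\rm(i)}] If $\tau=0$, then the solution with data $\Phi$ is global and has finite $Z(\R)$ norm.
\item[{\rm(ii)}] If $\Phi=0$, then $\|F(V,R_n)\|_{Y'(\R)}\to0$ for every $V\in Y(\R)$.
\end{itemize}
\end{lemm}
\begin{proof}
We use the local smoothing estimate \cite{CS88}: for $\varphi\in C_c^\infty(\R\times\R^6)$,
\[
\|\varphi e^{it\Delta}f\|_{L^2_tH^{1/2}_x}\lesssim_\varphi\|f\|_{L^2}.
\]
The sequence $F(R_n)$ is bounded in $L^1_t\dH$. By the Duhamel formula and the Minkowski inequality, $\varphi R_n$ is therefore bounded in $L^2_tH^{3/2}_x$. By the equation, $\partial_t(\varphi R_n)$ is bounded in $L^2_tH^{-1}_x$. The Aubin--Lions lemma shows that, along a subsequence, $R_n\to R$ and $\nabla R_n\to\nabla R$ in $L^2_{\rm loc}(\R\times\R^6)$ for some $R\in Y(\R)$. Consequently, $\nabla F(R_n)\rightharpoonup\nabla F(R)$ in $L^2_tL^{3/2}_x$.

For fixed $t$ and $\psi\in L^2$, the function $e^{i(s-t)A}\psi$, restricted to $s$ between $\tau_n$ and $t$, converges strongly in $L^2_sL^3_x$. We can thus pass to the weak limit in the Duhamel formula and obtain
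\[
R(t)=e^{itA}\Phi-i\int_\tau^te^{i(t-s)A}F(R(s))\,ds.
\]
This proves (i).

If $\Phi=0$, then $\|R\|_{Y(I)}\lesssim\|R\|_{Y(I)}^2$ for every interval $I$ having $\tau$ as an endpoint. By continuity in the other endpoint, $R=0$. Hence the whole sequence $(R_n,\nabla R_n)$ tends to zero in $L^2_{\rm loc}$. This gives (ii) for $V\in C_c^\infty$, and the general case follows from (\ref{bil}) and density.
\end{proof}

\section{Existence of critical elements}\label{sec:crit}
Fix $c\in\R^6$ and $\omega\in\Omega_c$. For $\lambda\ge0$, we write $L_\lambda$, $S_\lambda$ and $\B_\lambda$ for the objects associated with the parameters $(\lambda^2\omega,\lambda c)$. Since $\omega$ is an interior point, (\ref{quad}) gives
\begin{equation}\label{equiv}
L_\lambda(U)\sim\|\nabla U\|_{L^2}^2+\lambda^2\|U\|_{L^2}^2
\end{equation}
uniformly in $\lambda$. Terms containing a factor $\lambda$ are omitted when $\lambda=0$. The form $L_\lambda$ is invariant under $e^{itA}$, and $L_{r\lambda}(D_rU)=L_\lambda(U)$, $N(D_rU)=N(U)$.

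For $0<s<\m$, put
\[
\mathcal Z(s):=\sup\big\{\|U\|_{Z((T_-,T_+))}\ \big|\ \lambda\ge0,\ U(0)\in\B_\lambda,\ S_\lambda(U(0))\le s\big\}.
\]
Our main theorems will follow from the next statement.

\begin{prop}\label{key}
$\mathcal Z(s)<\infty$ for every $s\in(0,\m)$.
\end{prop}

By Lemma~\ref{well}, (\ref{equiv}) and Proposition~\ref{lwp} (iv), $\mathcal Z(s)$ is finite for small $s$. Until the proof of Proposition~\ref{key} is completed in Section~\ref{sec:sc}, we suppose that
\[
s_*:=\sup\{s\in(0,\m)\mid\mathcal Z(s)<\infty\}<\m.
\]

\begin{defn}
A function $\Phi\in\dH$ is a \emph{critical element} if the following two conditions hold:
\begin{itemize}
\item $\Phi\in\B_\lambda$ and $S_\lambda(\Phi)\le s_*$ for some $\lambda\ge0$;
\item the solution with data $\Phi$ has infinite $Z$ norm on both $(T_-,0]$ and $[0,T_+)$.
\end{itemize}
The set of critical elements is denoted by $\CC$.
\end{defn}

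The set $\CC$ is bounded in $\dH$ and does not contain $0$. It is invariant under the flow, translations and dilations.

\begin{prop}\label{PS}
Let $\lambda_n\ge0$, and let $U_n$ be maximal solutions with
\[
U_n(0)\in\B_{\lambda_n},\qquad\limsup_{n\to\infty}S_{\lambda_n}(U_n(0))\le s_*.
\]
Assume that the $Z$ norms of $U_n$ over positive times and over negative times both tend to $\infty$, the value $\infty$ being allowed. Then, after suitable dilations and translations, a subsequence of $U_n(0)$ converges in $\dH$ to an element of $\CC$.
\end{prop}
\begin{proof}
We pass to subsequences without comment.

\medskip\noindent{\bf Step 1} (Extraction of a profile)

By Lemma~\ref{well}, $L_{\lambda_n}(U_n(0))\le3s_*+o(1)$. Proposition~\ref{lwp} (iv) shows that $\|e^{itA}U_n(0)\|_{Z(\R)}\gtrsim1$. We apply Lemma~\ref{inv}, and then dilate and translate $U_n$, rescaling $\lambda_n$ accordingly. This gives times $t_n$ such that $\Psi_n:=e^{it_nA}U_n(0)$ satisfies $|\Pi_1\Psi_n(0)|\gtrsim1$.

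It follows that $\Psi_n\rightharpoonup\Phi\ne0$ in $\dH$, and that $\|\Psi_n\|_{L^2}\gtrsim1$. By (\ref{equiv}), $\lambda_n$ is bounded, so we may assume $\lambda_n\to\lambda\ge0$. If $t_n$ has a finite limit $t_\infty$, we replace $t_n$ by $0$, $\Psi_n$ by $U_n(0)$, and $\Phi$ by $e^{-it_\infty A}\Phi$. Thus either $t_n\equiv0$ or $t_n$ tends monotonically to $\pm\infty$.

\medskip\noindent{\bf Step 2} (Decoupling of the action)

If $\lambda>0$, then $\Psi_n\rightharpoonup\Phi$ in $\HH$, and we put $\Phi_n:=\Phi$. If $\lambda=0$, let $\Phi_n$ be the Fourier restriction of $\Phi$ to $\{|\xi|>\sqrt{\lambda_n}\}$. In that case $\Phi_n\to\Phi$ in $\dH$ and $\lambda_n\|\Phi_n\|_{L^2}\to0$. Put
\[
V_{0,n}:=e^{-it_nA}\Phi,\qquad R_{0,n}:=e^{-it_nA}(\Psi_n-\Phi_n).
\]
Then $U_n(0)=V_{0,n}+R_{0,n}+o(1)$ in $\dH$. We claim that
\begin{equation}\label{dec}
\begin{split}
L_{\lambda_n}(U_n(0))&=L_\lambda(\Phi)+L_{\lambda_n}(R_{0,n})+o(1),\\
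S_{\lambda_n}(U_n(0))&=S_\lambda(V_{0,n})+S_{\lambda_n}(R_{0,n})+o(1).
\end{split}
\end{equation}
For $\lambda>0$, the first line follows from weak convergence in $\HH$. For $\lambda=0$, it follows from weak convergence in $\dH$, because the lower-order cross terms are bounded by a constant times
\[
\lambda_n\|\Phi_n\|_{L^2}\big(\|\nabla(\Psi_n-\Phi_n)\|_{L^2}+\lambda_n\|\Psi_n-\Phi_n\|_{L^2}\big)=o(1).
\]
For the second line we need $N(U_n(0))=N(V_{0,n})+N(R_{0,n})+o(1)$. If $|t_n|\to\infty$, this follows from (\ref{L3}). If $t_n\equiv0$, then $R_{0,n}$ tends to zero weakly in $L^3$ and strongly in $L^2_{\rm loc}$. Quadratic expressions in $R_{0,n}$ then tend to zero weakly in $L^{3/2}$, and all the mixed terms vanish in the limit. This proves (\ref{dec}).

For large $n$, both terms on the right of the first line of (\ref{dec}) are less than $3\m$. Lemma~\ref{well} (i) gives
\begin{equation}\label{pos}
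S_\lambda(V_{0,n})\ge\tfrac13L_\lambda(\Phi)>0,\qquad S_{\lambda_n}(R_{0,n})\ge\tfrac13L_{\lambda_n}(R_{0,n})\ge0.
\end{equation}
Both actions are therefore at most $s_*+o(1)<\m$. By Lemma~\ref{well} (ii), $V_{0,n}\in\B_\lambda$ and $R_{0,n}\in\B_{\lambda_n}$.

\medskip\noindent{\bf Step 3} (Vanishing of the remainder)

Suppose that $L_{\lambda_n}(R_{0,n})$ stays away from zero. By (\ref{dec}) and (\ref{pos}), both actions in (\ref{pos}) are at most some $s<s_*$. Let $V_n$ and $R_n$ be the solutions with
\[
V_n(-t_n)=V_{0,n},\qquad R_n(-t_n)=R_{0,n}.
\]
Since $\mathcal Z(s)<\infty$, they are global and bounded in $X(\R)$.

The sequence $V_n$ converges in $X(\R)$. This is trivial if $t_n\equiv0$. If $t_n\to\infty$ and $k>n$, Proposition~\ref{lwp} (iv) on $(-\infty,-t_n]$ gives
\[
\|V_k(-t_n)-V_n(-t_n)\|_{\dH}\lesssim\|e^{itA}\Phi\|_{Z((-\infty,-t_n])}\to0.
\]
By Proposition~\ref{lwp} (iii), $V_n$ is a Cauchy sequence. The case $t_n\to-\infty$ is symmetric.

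Next, $e^{it_nA}R_n(-t_n)=\Psi_n-\Phi_n\rightharpoonup0$. Lemma~\ref{weak} (ii) and (\ref{bil}) give $\|F(V_n,R_n)\|_{Y'(\R)}\to0$. Hence $(V_n+R_n)(t-t_n)$ solves (\ref{sys}) up to an error tending to zero in $Y'(\R)$, and its value at $t=0$ is $U_n(0)+o(1)$. Proposition~\ref{lwp} (iii) shows that $U_n$ is bounded in $Z(\R)$, contrary to the hypothesis. We conclude that $\|U_n(0)-e^{-it_nA}\Phi\|_{\dH}\to0$.

\medskip\noindent{\bf Step 4} (Identification of the limit)

If $t_n\to\infty$, then $\|e^{itA}U_n(0)\|_{Z((-\infty,0])}\to0$, which contradicts the hypothesis by Proposition~\ref{lwp} (iv). The case $t_n\to-\infty$ is excluded in the same way. Hence $t_n\equiv0$ and $U_n(0)\to\Phi$ in $\dH$.

By Step 2, $\Phi\in\B_\lambda$ and $S_\lambda(\Phi)\le s_*$. If the solution with data $\Phi$ had finite $Z$ norm in one time direction, then Proposition~\ref{lwp} (ii) and (iii) would bound the $Z$ norms of $U_n$ in that direction. Thus $\Phi\in\CC$.
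\end{proof}

For large $n$ we have $\mathcal Z(s_*+1/n)=\infty$. Choose corresponding solutions whose $Z$ norms tend to infinity, and translate them in time so that this happens in both directions. Proposition~\ref{PS} then shows that $\CC\ne\emptyset$.

For $\Phi\in\dH\setminus\{0\}$, let $\n(\Phi)$ be the unique $\n>0$ such that
\[
\int_{\R^6}\frac{|\xi|^2-\n^2}{|\xi|^2+\n^2}\,|\xi|^2|\widehat\Phi(\xi)|^2\,d\xi=0.
\]
The integral is strictly decreasing in $\n$, so $\n(\Phi)$ is continuous in $\Phi$. It is translation invariant, and $\n(D_r\Phi)=r\n(\Phi)$. Proposition~\ref{PS} therefore implies that
\begin{equation}\label{cpt}
\{\Phi\in\CC\mid a\le\n(\Phi)\le a^{-1}\}\ \text{ is compact in }\dH\text{ modulo translations}
\end{equation}
for every $a\in(0,1]$. In particular,
\begin{equation}\label{low}
\sup\big\{\|\Pi_M\Phi\|_{\dH}\ \big|\ \Phi\in\CC,\ M\le\epsilon\,\n(\Phi)\big\}\to0\qquad(\epsilon\to0).
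\end{equation}

\section{Properties of critical elements}\label{sec:prop}
We call a solution with data in $\CC$ a \emph{critical solution}, and we write $\n(t):=\n(U(t))$ and $U_M:=\Pi_MU$. The aim of this section is to find a critical solution whose orbit is precompact in $\HH$ modulo translations.

\begin{lemm}\label{global}
Every critical solution is global.
\end{lemm}
\begin{proof}
Suppose, for instance, that $T_+<\infty$. By (\ref{cpt}) and Proposition~\ref{lwp} (iv), critical elements with $\n=1$ have a common time of existence. After rescaling, this gives $T_+-t\gtrsim\n(t)^{-2}$, so $\n(t)\to\infty$ as $t\to T_+$. By (\ref{low}), $\|U_M(t)\|_{L^2}\to0$ for each $M$.

The Bernstein inequality gives $\|\Pi_MF(U)\|_{L^2}\lesssim M\|U\|_{L^3}^2\lesssim M$. Integrating the equation from $t$ to $T_+$, we obtain $\|U_M(t)\|_{L^2}\lesssim(T_+-t)M$. Hence
\[
\|U(t)\|_{L^2}^2\lesssim\sum_M\min\{(T_+-t)M,M^{-1}\}^2\lesssim T_+-t.
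\]
The conservation of $Q_{\omega^0}$ now gives $U=0$, a contradiction.
\end{proof}

\begin{lemm}\label{lower}
There is a critical solution with $\n(t)\ge\frac12$ for all $t\in\R$.
\end{lemm}
\begin{proof}
By (\ref{cpt}), Lemma~\ref{global} and continuous dependence, for each $T>0$ there is $C_T$ with the following property: every critical solution with $\n(0)=1$ satisfies $\n(t)\le C_T$ for $|t|\le T$.

Fix a critical solution $U$. If $|t|\n(t)^2\le T$, we rescale around the time $t$ and find $\n(0)\le C_T\n(t)\le C_T\sqrt{T/|t|}$. This is impossible for large $|t|$. Hence $|t|\n(t)^2\to\infty$ as $|t|\to\infty$.

For each positive integer $k$, the continuous function $(k+|t|)\n(t)^2$ therefore attains its minimum $m_k$ at some $t_k$, and $m_k\to\infty$. If $|t-t_k|\le k+|t_k|$, then $k+|t|\le2(k+|t_k|)$, and so $\n(t)^2\ge\frac12\n(t_k)^2$. Thus the critical solutions
\[
U^{(k)}(t):=D_{1/\n(t_k)}U\big(t_k+\n(t_k)^{-2}t\big)
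\]
satisfy $\n(U^{(k)}(0))=1$ and $\n(U^{(k)}(t))\ge\frac12$ for $|t|\le m_k$. By (\ref{cpt}), a subsequence of translates of $U^{(k)}(0)$ converges to an element of $\CC$. By continuous dependence, the corresponding solution has the required property.
\end{proof}

The proof of the next proposition follows the method of Killip and Visan \cite{KV10}. It uses no relation among the $\sigma_j$.

\begin{prop}[finite charge]\label{neg}
Let $U$ be as in Lemma~\ref{lower}. Then
\begin{equation}\label{negb}
\sup_{t\in\R}\|U_M(t)\|_{L^2}\lesssim\min\{M^{1/20},M^{-1}\}\qquad(M\in2^\Z).
\end{equation}
\end{prop}
\begin{proof}
\noindent{\bf Step 1} (Duhamel formulas without linear part)

We first check that $e^{-itA}U(t)\rightharpoonup0$ in $\dH$ as $|t|\to\infty$. Let $|t_k|\to\infty$ and $\widehat\varphi\in C_c^\infty(\R^6\setminus\{0\})$. If $\n(t_k)\to\infty$, then $(U(t_k),e^{it_kA}\varphi)_{L^2}\to0$ by (\ref{low}). If $\n(t_k)$ is bounded, then translates of $U(t_k)$ converge in $\dH$ along a subsequence. The same conclusion then follows from $\|e^{it_kA}\varphi\|_{L^{\infty}}\to0$, after approximating the limit by test functions. Consequently,
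\begin{equation}\label{duh}
U_M(t)=\lim_{T\to\pm\infty}i\int_t^Te^{i(t-s)A}\Pi_MF(U(s))\,ds\quad\text{weakly in }L^2.
\end{equation}

We shall use two further facts. For $1\le r\le2$, the dispersive and Bernstein inequalities give
\begin{equation}\label{disp}
\|e^{itA}\Pi_MG\|_{L^{r'}}\lesssim\min\{M^2,|t|^{-1}\}^{6(\frac1r-\frac12)}\|\Pi_MG\|_{L^r}.
\end{equation}
For $\frac1r=\frac1p+\frac12$ with $p\ge2$, the Littlewood--Paley decomposition gives
\begin{equation}\label{para}
\|\Pi_MF(U)\|_{L^r}\lesssim\sum_{M_2\ge M/8}\ \sum_{M_1\le M_2}\|U_{M_1}\|_{L^p}\|U_{M_2}\|_{L^2}.
\end{equation}

\medskip\noindent{\bf Step 2} (A bound in $L^p$ with $p<3$)

Put $a_M:=M^{-1/2}\sup_t\|U_M(t)\|_{L^4}$ and $b_M:=M\sup_t\|U_M(t)\|_{L^2}$. Both sequences are bounded. By (\ref{low}), for any $\eta>0$ there is $M_0$ such that $b_M\le\eta$ for $M\le M_0$.

We combine (\ref{duh}), (\ref{disp}) and (\ref{para}) with $r=\frac43$ and $p=4$. Since $\int_0^\infty\min\{M^2,t^{-1}\}^{3/2}dt\sim M$, we get
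\[
a_M\lesssim\sum_{M_2\ge M/8}\ \sum_{M_1\le M_2}\frac{(MM_1)^{1/2}}{M_2}a_{M_1}b_{M_2}.
\]
Separating $M_2>M_0$ from $M_2\le M_0$, we obtain
\begin{equation}\label{gron}
a_M\le C\Big(\frac M{M_0}\Big)^{1/2}+C\eta\sum_{M_1}\min\Big\{\frac M{M_1},\frac{M_1}M\Big\}^{1/2}a_{M_1},
\end{equation}
with $C$ independent of $\eta$.

For $\epsilon>0$, let $w_M:=\min\{1,M^{1/4}\}+\epsilon$ and $a^\epsilon:=\sup_Ma_M/w_M<\infty$. Note that $w_{M_1}\le\max\{1,M_1/M\}^{1/4}w_M$. We use (\ref{gron}) for $M\le1$ and the boundedness of $a_M$ for $M>1$. This gives $a^\epsilon\le C'(1+M_0^{-1/2})+C'\eta a^\epsilon$, with $C'$ independent of $\eta$ and $\epsilon$. Taking $\eta=1/(2C')$ and letting $\epsilon\to0$, we find
\[
\|U_M(t)\|_{L^4}\lesssim M^{3/4}\qquad(M\le1).
\]

Now fix $p:=\frac{20}7$, so that $\frac1p=\frac35\cdot\frac14+\frac25\cdot\frac12$. Interpolation with $\|U_M\|_{L^2}\lesssim M^{-1}$ gives $\|U_M\|_{L^p}\lesssim M^{1/20}$ for $M\le1$. For $M\ge1$, the Bernstein inequality gives $\|U_M\|_{L^p}\lesssim M^{-1/10}$. Therefore
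\begin{equation}\label{Lp}
\sum_M\sup_t\|U_M(t)\|_{L^p}<\infty.
\end{equation}

\medskip\noindent{\bf Step 3} (Double Duhamel argument)

Let $\frac1r=\frac1p+\frac12$, so that $6(\frac1r-\frac12)=\frac{21}{10}>2$. We take the inner product of the two formulas in (\ref{duh}), passing to the weak limits one after the other. By (\ref{disp}),
\[
\begin{split}
\|U_M(t)\|_{L^2}^2&\lesssim\int_t^\infty\!\!\int_{-\infty}^t\min\{M^2,|s-s'|^{-1}\}^{21/10}\,ds'ds\ \sup_\tau\|\Pi_MF(U(\tau))\|_{L^r}^2\\
&\lesssim M^{1/5}\sup_\tau\|\Pi_MF(U(\tau))\|_{L^r}^2.
\end{split}
\]
Suppose that $\sup_t\|U_M\|_{L^2}\lesssim M^{-\gamma}$ for $M\le1$, with $0<\gamma\le1$. This bound also holds for $M\ge1$. Then (\ref{para}) and (\ref{Lp}) give $\|\Pi_MF(U)\|_{L^r}\lesssim M^{-\gamma}$, and hence
\[
\sup_t\|U_M(t)\|_{L^2}\lesssim M^{-\gamma+1/10}.
\]
We apply this successively with $\gamma=1,\frac9{10},\dots,\frac1{10}$, and finally with $\gamma=\frac1{20}$. The result is (\ref{negb}).
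\end{proof}

\begin{prop}\label{sol}
Let $U$ be as in Lemma~\ref{lower}. Then there is a Lipschitz curve $y:\R\to\R^6$ such that $\{U(t,\cdot+y(t))\mid t\in\R\}$ is precompact in $\HH$.
\end{prop}
\begin{proof}
By (\ref{negb}), $U(t)\in\HH$. Suppose that $\n(t_k)\to\infty$ for some sequence $t_k$. Then $\|U_M(t_k)\|_{L^2}\to0$ for each $M$ by (\ref{low}). By (\ref{negb}) and dominated convergence, $\|U(t_k)\|_{L^2}\to0$. This contradicts the conservation of $Q_{\omega^0}$, so $\n(t)$ is bounded.

By (\ref{cpt}), there are points $x_k$ such that $\{U(k,\cdot+x_k)\mid k\in\Z\}$ has compact closure contained in $\CC$. Continuous dependence shows that
\[
\{U(k+s,\cdot+x_k)\mid k\in\Z,\ 0\le s\le1\}
\]
also has compact closure contained in $\CC$. This compact set does not contain $0$, and it contains both $U(k+1,\cdot+x_k)$ and $U(k+1,\cdot+x_{k+1})$. Hence $\sup_k|x_{k+1}-x_k|<\infty$.

Let $y$ be the piecewise linear curve with $y(k)=x_k$. Then $y$ is Lipschitz, and the set in the statement is precompact in $\dH$. By (\ref{negb}), its low frequencies are uniformly small in $L^2$, so it is precompact in $\HH$.
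\end{proof}

\section{Scattering}\label{sec:sc}
\subsection{Proof of Theorems~\ref{main1} and \ref{main2}}
We first record the local momentum identity. For a solution $U\in C(I;\HH)$, put $J:=\sum_j\im(\overline{u_j}\nabla u_j)$, so that $\int J\,dx=-2P(U)$.

\begin{lemm}\label{vir}
Let $a\in C_c^\infty(\R^6;\R^6)$, and let $y:I\to\R^6$ be Lipschitz. Then $\int a\cdot J\,dx$ is locally absolutely continuous in $t$, and
\[
\begin{split}
\frac d{dt}\int a\cdot J\,dx={}&\sum_{j}\frac2{\sigma_j}\sum_{k,m=1}^6\int\partial_ma_k\re(\partial_k\overline{u_j}\,\partial_mu_j)\,dx+\int(\operatorname{div}a)H(U)\,dx\\
&-\sum_j\frac1{2\sigma_j}\int(\Delta\operatorname{div}a)|u_j|^2\,dx-\int\big((y'\cdot\nabla)a\big)\cdot J\,dx.
\end{split}
\]
Here $a$ and its derivatives are evaluated at $x-y(t)$.
\end{lemm}
\begin{proof}
For a smooth solution of $(i\partial_t+A)U=G$, we have
\[
\partial_tJ_k=\sum_j\Big\{-\frac2{\sigma_j}\sum_m\partial_m\re(\partial_k\overline{u_j}\,\partial_mu_j)+\frac1{2\sigma_j}\partial_k\Delta|u_j|^2+\re(\overline{G_j}\partial_ku_j-\overline{u_j}\partial_kG_j)\Big\}.
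\]
We apply this to $\Pi_{\le M}U$, integrate against $a(x-y(t))$, and let $M\to\infty$. The limit is justified because $F(U)\in L^1_{\rm loc}(I;\HH)$. Finally,
\[
\re\sum_j\overline{F_j}\partial_ku_j=\partial_kH(U),\qquad \re\sum_j\overline{u_j}F_j=3H(U).
\]
Hence the terms containing $G=F(U)$ add up to $-\partial_kH(U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $s_*<\m$, and let $U$ and $y$ be as in Proposition~\ref{sol}. Choose a unit vector $e$ such that the conserved momentum $P(U)$ is a multiple of $e$.

For some $\lambda\ge0$ and all $t$, we have $U(t)\in\B_\lambda$ and $S_\lambda(U(t))\le s_*$. The functional $L_e^\perp$ is continuous, translation invariant and positive on $\HH\setminus\{0\}$. By precompactness and the conservation of $Q_{\omega^0}$, $\inf_tL_e^\perp(U(t))>0$. Proposition~\ref{coer} with $\theta=s_*/\m$ now gives
\[
\delta:=\inf_{t\in\R}K_e(U(t))>0.
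\]

Let $\chi\in C_c^\infty(\R^6)$ be real and equal to $1$ on the unit ball, and write $x^\perp:=x-(x\cdot e)e$. For $R\ge1$, put
\[
a_R(x):=\chi(x/R)x^\perp,\qquad \mathcal I_R(t):=\int a_R(x-y(t))\cdot J(t,x)\,dx.
\]
If $a$ is replaced by $x^\perp$ on the right-hand side in Lemma~\ref{vir}, the result is
\[
4L_e^\perp(U)+5N(U)+2(y')^\perp\cdot P(U)=2K_e(U).
\]
The term containing $y'$ has vanished by the choice of $e$. The field $a_R$ agrees with $x^\perp$ for $|x|\le R$. Its first and third derivatives are bounded uniformly in $R$, and $y'$ is bounded. Hence
\[
|\mathcal I_R'(t)-2K_e(U(t))|\le C\int_{|x-y(t)|\ge R}\big(|\nabla U|^2+|U|^2+|U|^3\big)\,dx,
\]
with $C$ independent of $R$ and $t$. By precompactness, we can fix $R$ so that the right-hand side is at most $\delta$ for all $t$. Then $\mathcal I_R'(t)\ge\delta$ for almost every $t$. On the other hand, $|\mathcal I_R(t)|\lesssim R\|U(t)\|_{\HH}^2\lesssim R$. This contradiction proves that $s_*=\m$.
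\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Proposition~\ref{key} with $(\omega,c)=(\omega^0,0)$. By Lemma~\ref{well}, $U_0$ belongs to the well with $\lambda=0$. This gives the space-time bound, and Proposition~\ref{lwp} (ii) gives global existence and scattering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemma~\ref{well} shows that $N(U_0)\ne-2\m$.

(i) Suppose that $S_{\omega,c}(U_0)\le\m-\delta$ and $\|U_0\|_{L^2}\le\delta^{-1}$. Choose $\epsilon>0$, depending only on $\delta$ and $\omega^0$, so that $\epsilon Q_{\omega^0}(U_0)\le\delta/2$. Then $\omega':=\omega+\epsilon\omega^0$ belongs to $\Omega_c$, and $S_{\omega',c}(U_0)\le\m-\delta/2$. We conclude by Proposition~\ref{key} for $(\omega',c)$ with $\lambda=1$, and by Proposition~\ref{lwp} (ii).

(ii) The inequality $N(U(t))<-2\m$ persists as long as the solution exists. If $U$ scattered, (\ref{L3}) would give $N(U(t))\to0$.
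\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
\begin{proof}[Proof of Theorem~\ref{main3}]
For (\ref{three}) we have $Q_\omega=\omega_1Q_1+\omega_2Q_2$. The set $\overline{\Omega_c}$ is given by
\[
\omega_1\ge\frac{\sigma_1}4|c|^2,\qquad\omega_2\ge\frac{\sigma_2}4|c|^2,\qquad\omega_1+\omega_2\ge\frac{\sigma_3}4|c|^2.
\]
For $q_1,q_2\ge0$, the minimum of $\omega_1q_1+\omega_2q_2$ over this set is attained at a corner and equals $\frac14|c|^2\mathcal Q$, where $\mathcal Q=\mathcal Q(q_1,q_2)$. Hence, if $\mathcal Q>0$,
\begin{equation}\label{opt}
\min_{c\in\R^6}\ \min_{\omega\in\overline{\Omega_c}}\,(\omega_1q_1+\omega_2q_2+c\cdot p)=-\frac{|p|^2}{\mathcal Q},
\end{equation}
and the minimum is attained at $c=-2p/\mathcal Q$. Thus (\ref{thr}) says exactly that $S_{\omega,c}(U_0)<\m$ for some admissible parameters, and (i) follows from Theorem~\ref{main2}.

For the first assertion of (ii), fix a minimizer $(\omega,c)$ in (\ref{opt}). Then $S_{\omega,c}(U_{0,n})\to\m-(\mathcal E_*-\mathcal E)<\m$, and $U_{0,n}$ is bounded in $L^2$. The uniform bound in Theorem~\ref{main2} (i) applies.

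For the second assertion, we add a widely spread wave to a concentrated ground state. Put $m_3:=0$ if $\sigma_1+\sigma_2\ge\sigma_3$, and $m_3:=\min\{q_1,q_2\}$ otherwise. Put $m_k:=q_k-m_3$ for $k=1,2$. Then $\sum_j\sigma_jm_j=\mathcal Q$. Take a real function $\varphi\in C_c^\infty(\R^6)$ with $\|\varphi\|_{L^2}=1$, let $c=-2p/\mathcal Q$, and define
\[
V_r:=\Big(\sqrt{2m_j}\,e^{i\sigma_jc\cdot x/2}\,r^{-3}\varphi(x/r)\Big)_{j=1,2,3}\qquad(r\ge1).
\]
We have $Q_k(V_r)=q_k$ and $P(V_r)=p$. As $r\to\infty$, $L(V_r)\to|p|^2/\mathcal Q$ and $\|V_r\|_{L^3}\to0$, while $V_r$ stays bounded in $H^2$. Also $\|D_rW\|_{L^2}\to0$. For fixed $\theta\in(0,1)$, it follows that
\[
(Q_1,Q_2,P,E,N)(\theta D_rW+V_r)\to\Big(q_1,\ q_2,\ p,\ (3\theta^2-2\theta^3)\m+\frac{|p|^2}{\mathcal Q},\ -2\theta^3\m\Big).
\]
Since $3\theta^2-2\theta^3<1$, these data satisfy (\ref{thr}) and $N>-2\m$ for large $r$. Take $\theta_n\uparrow1$, and let $r_n\to\infty$ sufficiently fast. Then $U_{0,n}:=\theta_nD_{r_n}W+V_{r_n}$ is a sequence of the required kind with $\mathcal E=\mathcal E_*$.

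The sequence $D_{1/r_n}U_{0,n}$ is bounded in $\dH$ and converges to $W$ in $L^3$, so it converges weakly to $W$ in $\dH$. Suppose that $\|U_n\|_{Z(\R)}$ were bounded along a subsequence. By Proposition~\ref{lwp} (ii), the rescaled solutions would be bounded in $X(\R)$. Lemma~\ref{weak} (i) would then show that the stationary solution $W$ has finite $Z(\R)$ norm, which is false. Hence $\|U_n\|_{Z(\R)}\to\infty$.
\end{proof}

\end{document}
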